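# A short proof of Halin's grid theorem for digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamann and Heuer, and independently Reich, proved that every end of a digraph with infinitely many disjoint rays contains a subdivided bidirected quarter-grid. We give a short, self-contained proof. One application of Ramsey's theorem selects the rays, and one recursion builds the grid. Reich's stronger theorem on prescribed rays follows in a few more lines.

## 1. Introduction

Paths, walks, cycles and rays are directed, and "disjoint" means vertex-disjoint. An *anti-ray* is a ray with all edges reversed. Two rays or anti-rays are *equivalent* if there are infinitely many disjoint paths from each to the other; equivalently, for every finite vertex set $X$ there are paths in both directions that avoid $X$. The equivalence classes are the *ends* of the digraph [9].

Following [3], take disjoint rays $x^i_1x^i_2\ldots$ for $i\ge1$, called *rails*. Add the pairwise disjoint edges

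$$u_{i,j}=x^i_{4j+7}\,x^{i+1}_{4j+1},\qquad d_{i,j}=x^{i+1}_{4j+2}\,x^i_{4j+8}\qquad(i\ge1,\ j\ge0),$$

called *rungs*. Suppress every vertex other than $x^1_1$ that lies on no rung. The result is the *bidirected quarter-grid* $G$. Reversing all its edges gives the *reversed* bidirected quarter-grid.

**Theorem 1** ([3, Theorem 1.2]; also [5]). *If an end $\omega$ of a digraph $D$ contains infinitely many disjoint (anti-)rays, then $D$ contains a subdivision of the (reversed) bidirected quarter-grid with all its (anti-)rays in $\omega$.*

### Previous work

The undirected theorem is due to Halin [2]. Kurkofka, Melcher and Pitz [4] gave a short proof of it in which the rails come from a prescribed family. I know of two proofs of Theorem 1.

* Hamann and Heuer [3] show that a large finite strongly connected digraph contains a long cycle, a long chain of cycles, or a large system of parallel paths. Each outcome has its own construction, which reroutes rays through ever larger such structures. This gives a classification (their Theorem 4.2), whose outcomes are then converted into $G$.
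* Reich [5] proves a stronger theorem with prescribed rails. He analyses an infinite auxiliary digraph in three cases: it has an infinite strong component, it has a ray or anti-ray, or neither can be arranged. The first case uses his theorem on unavoidable butterfly minors [6].

For grids of finite width, Zhu and Lyu [8] determined the exact number of rays needed.

### What is new

The contribution is the proof, and its new step is Lemma 3. We colour pairs of rays by their relative positions in two spanning trees and take a monochromatic set for a limit of these colourings. This yields one fixed sequence of rays *all* of whose finite subsequences are linked in the same pattern. No structure theorem for strongly connected digraphs is needed, nor an infinite auxiliary digraph, nor rerouting from one structure to the next. The classification in [3] is bypassed rather than reproved. The same lemma gives Reich's stronger theorem (Section 4).

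We quote only two results. König's lemma says that an infinite rooted tree with finite levels has an infinite branch. Ramsey's theorem says that every finite colouring of the pairs of positive integers has an infinite monochromatic set.

Several ideas come from earlier work. Ray graphs go back to Halin and were combined with pebble games in [1]; the directed version appears in [3]. Reich [6] also uses an in- and an out-arborescence with a common root. Rotating pebbles around a directed cycle appears in [7, 8]. Using a vacated segment of a ray as a rung is the "handover" of Zhu and Lyu [8].

## 2. Selecting the rays

Let $\mathcal F$ be a finite set of disjoint rays, and let $A,B\in\mathcal F$ be distinct. An *$\mathcal F$-link* from $A$ to $B$ is a path from $A$ to $B$ with no inner vertex on a ray of $\mathcal F$. The *ray digraph* $H(\mathcal F)$ has vertex set $\mathcal F$, and has the edge $AB$ if no finite vertex set meets all these links.

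If $AB$ is an edge and $X$ is finite, we can choose a link from $A$ to $B$ *beyond $X$*. This means that $X$ is disjoint from the link and from the tails of $A$ and $B$ that start at its endvertices. To find one, avoid $X$ together with sufficiently long initial segments of $A$ and $B$.

We first record two standard facts.

**Lemma 2.** *Let $\mathcal F\subseteq\mathcal F'$ be finite sets of disjoint equivalent rays.*

*(a) $H(\mathcal F)$ is strongly connected.*

*(b) If $A,B\in\mathcal F$ are distinct and $H(\mathcal F')$ has a walk from $A$ to $B$ with no inner vertex in $\mathcal F$, then $AB$ is an edge of $H(\mathcal F)$.*

*Proof.* (a) Choose a finite set $X$ that meets all links corresponding to non-edges of $H(\mathcal F)$. For $A,B\in\mathcal F$, take a path from $A$ to $B$ that avoids $X$. The rays of $\mathcal F$ that it successively visits form a walk in $H(\mathcal F)$.

(b) We may assume that the walk is a path. Given a finite set $X$, choose an $\mathcal F'$-link for each of its edges in turn, beyond $X$ and all earlier links. Join consecutive links along their common ray. The result is an $\mathcal F$-link from $A$ to $B$ that avoids $X$. ∎

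**Lemma 3.** *Every sequence $R_0,R_1,\ldots$ of disjoint equivalent rays has an infinite subsequence for which one of the following statements holds for all its finite subsequences $B_1,\ldots,B_k$ with $k\ge2$. Here $\mathcal F=\{B_1,\ldots,B_k\}$.*

*(i) $H(\mathcal F)$ contains both paths $B_1\ldots B_k$ and $B_k\ldots B_1$.*

*(ii) $H(\mathcal F)$ contains the cycle $B_1\ldots B_kB_1$.*

*(iii) $H(\mathcal F)$ contains the cycle $B_k\ldots B_1B_k$.*

*Proof.* By Lemma 2(a), $H(\{R_0,\ldots,R_n\})$ has a spanning tree $S_n$ directed away from $R_0$ and a spanning tree $T_n$ directed towards $R_0$. For $1\le a<b\le n$, the *sign* of $\{a,b\}$ in either tree is

* $+$ if the tree contains a path from $R_a$ to $R_b$,
* $-$ if it contains a path from $R_b$ to $R_a$,
* $0$ otherwise.

Let $c_n$ colour $\{a,b\}$ by the ordered pair of its signs in $S_n$ and $T_n$.

Apply König's lemma to the restrictions of the $c_n$ to the sets $\{1,\ldots,m\}$ with $m\le n$. We obtain a colouring $c$ of all pairs of positive integers that agrees on each finite set with some $c_n$. By Ramsey's theorem, $c$ has a constant value $(\sigma,\tau)$ on the pairs of an infinite set $I$. We show that $(R_a)_{a\in I}$ is as required.

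Given a finite subsequence $B_1,\ldots,B_k$, choose $n$ such that $c_n$ agrees with $c$ on its index set. Lemma 2(b) has two consequences.

1. If $\sigma$ or $\tau$ is $+$, the corresponding tree contains a path through $B_1,\ldots,B_k$ in this order. So $H(\mathcal F)$ contains the path $B_1\ldots B_k$. Likewise, a sign $-$ gives the path $B_k\ldots B_1$.
2. Let $B,B'\in\mathcal F$ be distinct. Suppose that $B$ reaches no other member of $\mathcal F$ in $T_n$, and that $B'$ is reached from no other member in $S_n$. Then $BB'$ is an edge of $H(\mathcal F)$: walk from $B$ to $R_0$ in $T_n$, and on to $B'$ in $S_n$.

If $\{\sigma,\tau\}=\{+,-\}$, then (1) gives (i). If $\sigma=\tau=0$, then $H(\mathcal F)$ is complete by (2), so again (i) holds. If one sign is $+$ and neither is $-$, then (1) gives the path $B_1\ldots B_k$ and (2) gives the edge $B_kB_1$, so (ii) holds. In the remaining case, (iii) holds by symmetry. ∎

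## 3. Proof of Theorem 1

By reversing all edges if necessary, we may assume that $\omega$ contains infinitely many disjoint rays. Let $A_1,A_2,\ldots\in\omega$ be a sequence given by Lemma 3.

Give the vertex $x^i_m$ of $G$ the *height* $m+6i$. Heights increase along rails, the two endvertices of a rung have equal height, and each height occurs only finitely often. List the rungs as $e_1,e_2,\ldots$ by non-decreasing height. Every rail then meets its rungs in the order of this list.

### The recursion

We grow disjoint paths $Q_1,Q_2,\ldots$ in $D$ to represent the rails. In step $t$ we add a path that represents $e_t$. At any moment, $K$ denotes the finite digraph built so far, which is initially empty.

Say that $Q_\ell$ *sits on* a ray $A$ if its last vertex lies on $A$ and no later vertex of $A$ lies in $K$. We maintain the following condition.

> Between steps, every path $Q_\ell$ that has been started sits on $A_\ell$.

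In step $t$, let $k$ be the largest index of a rail met by $e_1,\ldots,e_t$. Start each $Q_\ell$ with $\ell\le k$ that has not yet been started as a single vertex of $A_\ell$, later than all vertices of $K$ on $A_\ell$. Put $\mathcal F=\{A_1,\ldots,A_{k+1}\}$. Every link in this step is an $\mathcal F$-link chosen beyond the current $K$. Let $e_t$ go from rail $i$ to rail $j$, so that $|i-j|=1$.

**Case 1: $A_iA_j$ is an edge of $H(\mathcal F)$.** Add a link from $A_i$ to $A_j$ to represent $e_t$. Extend $Q_i$ and $Q_j$ along $A_i$ and $A_j$ to its endvertices.

**Case 2: $A_iA_j$ is not an edge of $H(\mathcal F)$.** Then (ii) or (iii) of Lemma 3 holds, and $H(\mathcal F)$ has a Hamilton cycle containing the edge $A_jA_i$. Write this cycle as

$$C_0\leftarrow C_1\leftarrow\cdots\leftarrow C_k\leftarrow C_0,\qquad C_0=A_{k+1}.$$

Then $A_i=C_r$ and $A_j=C_{r+1}$ for some $1\le r<k$. The ray $C_0$ is *vacant*: no path sits on it.

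Suppose that a path sits on $A$, that $B$ is vacant, and that $AB$ is an edge of the cycle. We can *move* the path to $B$ by extending it along $A$ and then along a link to $B$. It now sits on $B$, the ray $A$ is vacant, and the other paths still sit where they did.

A *shift* consists of moving the path on $C_1$ to $C_0$, then the path on $C_2$ to $C_1$, and so on, ending with the move from $C_k$ to $C_{k-1}$. It advances every path one place around the cycle. One ray is again vacant, so we can relabel the cycle and shift again. Perform $k+1$ shifts in all. Afterwards every $Q_\ell$ sits on $A_\ell$ again.

In the first shift, $Q_i$ leaves $A_i$ at some vertex $v$. In the very next move, $Q_j$ enters $A_i$ at a later vertex $w$:

```
C_{r-1}                    o=======>  Q_i
                          /
A_i       Q_i ===========v - - - - > w=======>  Q_j
                                    /
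A_j       Q_j =====================o
```

At that moment, the segment of $A_i$ from $v$ to $w$ meets $K$ only in $v$ and $w$. Add it to $K$ at once to represent $e_t$. It runs from $Q_i$ to $Q_j$, as required, and $Q_j$ still sits on $A_i$.

### The result is a subdivision of $G$

Every extension of a path $Q_\ell$ uses only vertices not used before, by the definitions of "sits on" and "beyond". Hence the $Q_\ell$ remain disjoint paths. The path representing $e_t$ consists of vertices added in step $t$, and it meets $\bigcup_\ell Q_\ell$ only in its endvertices. So these paths are disjoint, and they attach to each $Q_\ell$ in the order of our list.

Each $Q_\ell$ is extended in infinitely many steps and ends on $A_\ell$ after each of them. In the limit it is therefore a ray that meets $A_\ell$ infinitely often, and so it lies in $\omega$.

For each $\ell\ge2$, delete the vertices of $Q_\ell$ that precede its first rung. What remains of the limit digraph is a subdivision of $G$, in which the first vertex of $Q_1$ represents $x^1_1$.

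### All its rays lie in $\omega$

Every ray of the subdivision has a tail that is a subdivided ray of $G$, and $Q_1\in\omega$. It therefore suffices to show that every ray $R$ of $G$ is equivalent in $G$ to the first rail.

Every vertex of $G$ reaches the first rail along rails and the rungs $d_{i,j}$, and heights never decrease along a path. Given a finite set $X$, start at a vertex of $R$ higher than all of $X$. This gives a path from $R$ to the first rail that avoids $X$.

For the other direction, let $W_s$, for $s\ge1$, be the path formed by the rungs $u_{1,s-1},u_{2,s-2},\ldots,u_{s,0}$ and the rail segments between them. These segments have the form $x^i_{4j+1}x^i_{4j+2}x^i_{4j+3}$. The paths $W_s$ are finite and disjoint, start on the first rail, and together contain all the $u_{i,j}$. The ray $R$ either uses infinitely many of the $u_{i,j}$ or has a tail in a rail. In both cases it meets infinitely many $W_s$, which gives infinitely many disjoint paths from the first rail to $R$. ∎

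## 4. Prescribed rails

This section is not needed for Theorem 1. Reich's three grids [5] are built from disjoint rails $1,2,\ldots$ in rounds $n=2,3,\ldots$. Round $n$ follows a closed walk on the rail numbers:

* $1,2,\ldots,n,n-1,\ldots,1$ for his version of the *bidirected* quarter-grid;
* $1,2,\ldots,n,1$ for the *ascending cyclic* quarter-grid;
* $1,n,n-1,\ldots,1$ for the *descending cyclic* quarter-grid.

For each step $ij$ of the walk in turn, add an edge from rail $i$ to rail $j$. Its endvertices come after the first vertices of these rails and after all earlier attachments. Finally, suppress all vertices of in- and out-degree one.

**Theorem 4** (Reich [5, Theorem 1.2]). *For every infinite set $\mathcal R$ of disjoint equivalent rays in a digraph, the digraph contains a subdivision of one of these three grids whose rails are members of $\mathcal R$.*

*Proof.* Apply Lemma 3 to a sequence in $\mathcal R$ to obtain $A_1,A_2,\ldots$. Choose the first, second or third grid according as (i), (ii) or (iii) holds, and put $B_1=A_1$.

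In round $n$, choose a term $B_n$ of the sequence, later than $B_{n-1}$, that avoids the finitely many links chosen so far. By Lemma 3, the closed walk of round $n$ is a walk in the ray digraph of $\mathcal F=\{B_1,\ldots,B_n\}$. For each of its edges in turn, choose an $\mathcal F$-link beyond all earlier links and the first vertices of $B_1,\ldots,B_n$.

The inner vertices of these links avoid $B_1,\ldots,B_n$ by definition, and they avoid each later $B_m$ by the choice of $B_m$. So the rays $B_n$ and the links form the required subdivision. ∎

The version for anti-rays follows by reversing all edges.
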